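\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand\cA{\mathcal A}
\newcommand\cH{\mathcal H}
\newcommand\cU{\mathcal U}
\newcommand\cV{\mathcal V}
\newcommand\dR{\mathbb R}
\newcommand\ba{\mathbf a}
\newcommand\bn{\mathbf n}
\newcommand\fa{\mathfrak a}
\newcommand\ann{\underline{a}_{nn}}
\newcommand\ev{\mathrm e}
\newcommand\od{\mathrm o}
\newcommand\rmO{\mathrm O}
\newcommand\rmo{\mathrm o}
\newcommand\rmd{\mathrm d}
\newcommand\wt{\widetilde}
\DeclareMathOperator\dom{dom}
\DeclareMathOperator\ran{ran}
\DeclareMathOperator\vol{vol}

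\title[Spectral asymptotics by trace estimates]
{Spectral asymptotics for $\delta$ and $\delta'$-interactions on
hypersurfaces by elementary trace estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Behrndt, Grubb, Langer and Lotoreichik found the singular value
asymptotics, with remainder estimates, of the resolvent differences
produced by $\delta$ and $\delta'$-interactions on a smooth compact
hypersurface. We give a short proof of their theorems without
pseudodifferential calculus or Krein-type formulae. An integration by
parts and two explicit test functions compare the $k$th singular value
with the $k$th eigenvalue of a Laplace-type operator on the
hypersurface, to which the classical Weyl law applies.
\end{abstract}

\maketitle

\section{Introduction}

This note is concerned with the uniformly elliptic expression
\begin{equation}\label{defA}
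  \cA u=-\sum_{j,k=1}^n\partial_j(a_{jk}\partial_k u)+au
\end{equation}
on $\dR^n$ and with its perturbations supported on a smooth compact
hypersurface $\Sigma$ with interior $\Omega_-$ and exterior $\Omega_+$.
Write $\gamma^\pm$ for the traces and $\nu^\pm$ for the outward conormal
derivatives taken from $\Omega_\pm$. Let $\alpha,\beta\in C^\infty(\Sigma)$
be real, with $\beta$ nowhere zero. Four self-adjoint operators in
$L_2(\dR^n)$ are obtained by applying $\cA$, on each side of $\Sigma$, to
those $u\in H^2(\Omega_+)\oplus H^2(\Omega_-)$ which satisfy
\begin{equation}\label{ops}
\begin{aligned}
  A_0&:& \gamma^+u&=\gamma^-u, &\qquad \nu^+u+\nu^-u&=0,\\
  A_{\delta,\alpha}&:& \gamma^+u&=\gamma^-u, & \nu^+u+\nu^-u&=\alpha\gamma^+u,\\
  A_\nu&:& \nu^+u&=0, & \nu^-u&=0,\\
  A_{\delta',\beta}&:& \nu^+u&=-\nu^-u, & \gamma^+u-\gamma^-u&=\beta\nu^+u .
\end{aligned}
\end{equation}
In particular, $\dom A_0=H^2(\dR^n)$. After a constant has been added to
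$a$, all four have bounded inverses, and we put
\[
  G_{\delta,\alpha}=A_{\delta,\alpha}^{-1}-A_0^{-1},\qquad
  G_{\delta',\beta}=A_{\delta',\beta}^{-1}-A_0^{-1},\qquad
  G_{\delta',\beta,\nu}=A_{\delta',\beta}^{-1}-A_\nu^{-1}.
\]
Behrndt, Grubb, Langer and Lotoreichik \cite{BGLL15} proved that the
singular values of these operators behave for $k\to\infty$ like
\begin{equation}\label{main}
\begin{aligned}
  s_k(G_{\delta,\alpha})
   &=C_{\delta,\alpha}k^{-\frac3{n-1}}+\rmO\bigl(k^{-\frac4{n-1}}\bigr),\\
  s_k(G_{\delta',\beta})
   &=C_{\delta'}k^{-\frac2{n-1}}+\rmO\bigl(k^{-\frac3{n-1}}\bigr),\\
  s_k(G_{\delta',\beta,\nu})
   &=C_{\delta',\beta,\nu}k^{-\frac3{n-1}}+\rmO\bigl(k^{-\frac4{n-1}}\bigr),
\end{aligned}
\end{equation}
with explicit constants. If $\alpha$ has zeros, the first remainder is to
be replaced by $\rmo(k^{-3/(n-1)})$. Our aim is a simpler proof of all
these statements under the same hypotheses; see
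Theorems~\ref{th:delta}, \ref{th:deltaprime} and \ref{th:neumann}.

The proof in \cite{BGLL15} derives Krein-type formulae, computes the
symbols of Poisson and Dirichlet-to-Neumann operators in the Boutet de
Monvel calculus, takes square roots by Seeley's theorem, and applies the
spectral asymptotics of elliptic and non-elliptic pseudodifferential
operators. None of these steps is needed here. By Green's identity, each
resolvent difference is a product $X^*\wt X$ of two traces of resolvents
(Section~\ref{sec:ops}). We choose a second-order differential operator
$L$ on $\Sigma$ whose metric absorbs the interaction strength
(Section~\ref{sec:model}). The upper bound for $s_k$ then comes from
integrating the equation against $e^{-\mu t}$, where $t$ is a transversal
coordinate and $\mu^2$ an eigenvalue of $L$. The lower bound comes from the
test functions $(1+\mu t)e^{-\mu t}$ and $te^{-\mu t}$
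(Section~\ref{sec:trace}). One proposition covers all three differences.

Apart from textbook facts on Sobolev spaces, $H^2$-regularity, forms and
singular values, we quote only Weyl's law with remainder for the
differential operator $L$. This is a special case of a theorem also used
in \cite{BGLL15}, and it cannot be avoided, since \eqref{main} implies it;
see Remark~\ref{rem:weyl}.

Singular value estimates for resolvent differences of elliptic boundary
problems go back to Birman \cite{B62}, and asymptotic formulae to Grubb
\cite{G74,G84} and Birman and Solomyak \cite{BS79}; for pairs of Robin
conditions see Grubb \cite{G11}. For $\cA=-\Delta+a$ the orders of decay
in \eqref{main} were obtained as upper bounds by Behrndt, Langer and
Lotoreichik \cite{BLL13}. More recently, Rozenblum \cite{R26} found the
leading term for $\delta$-interactions with rough strengths on Lipschitz
surfaces, building on results for Birman--Schwinger operators with
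singular measures. We know of no earlier proof of the remainder estimates
in \eqref{main} other than that of \cite{BGLL15}.

Several ingredients of our argument have precedents. Factorizing a
resolvent difference by Green's identity is a standard device; see, e.g.,
Behrndt, Exner and Lotoreichik \cite[Section~4]{BEL14}. The plan of
reaching a sharp Weyl law by direct comparison with a Laplacian on the
boundary comes from work on the Steklov problem by Provenzano and Stubbe
\cite{PS19} and Girouard, Karpukhin, Levitin and Polterovich
\cite{GKLP22}. There the comparison rests on a Rellich-type identity
going back to H\"ormander, which we do not use. Our test functions are
the familiar profiles of biharmonic functions on a half-space. Zeros of
$\alpha$ are handled by the approximation argument of Birman and
Solomyak; cf.\ also \cite[Lemma~4.2]{G84}.

\section{The operators and their resolvent differences}\label{sec:ops}

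Let $n\ge2$. The matrix $\ba=(a_{jk})$ in \eqref{defA} is real, symmetric
and uniformly positive definite, and its entries are smooth and bounded
together with all derivatives. The function $a$ is real, smooth and
bounded. The $C^\infty$-hypersurface $\Sigma$, which need not be
connected, is the common boundary of the bounded open set $\Omega_-$ and
of $\Omega_+=\dR^n\setminus\overline{\Omega_-}$. Its surface measure is
$\sigma$, and $\bn$ is the unit normal pointing into $\Omega_+$, so that
$\nu^\pm u=\mp\ba\bn\cdot\gamma^\pm\nabla u$. We write
$\cH^l=H^l(\Omega_+)\oplus H^l(\Omega_-)$. Norms and inner products
without subscript are those of $L_2$.

It is convenient to sort the traces by parity. For $\eta=\pm1$ let
\[
  \gamma_\eta=\frac{\gamma^++\eta\gamma^-}{\sqrt2},\qquad
  \nu_\eta=\frac{\nu^++\eta\nu^-}{\sqrt2}.
\]
We also use the subscript $\ev$ (even) for $\eta=1$ and $\od$ (odd) for
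$\eta=-1$. The conditions \eqref{ops} become
\begin{equation}\label{table}
\begin{aligned}
  A_0&:& \nu_\ev u&=0, &\qquad \gamma_\od u&=0,\\
  A_{\delta,\alpha}&:& \nu_\ev u&=\tfrac\alpha2\gamma_\ev u, & \gamma_\od u&=0,\\
  A_\nu&:& \nu_\ev u&=0, & \nu_\od u&=0,\\
  A_{\delta',\beta}&:& \nu_\ev u&=0, & \nu_\od u&=\tfrac2\beta\gamma_\od u .
\end{aligned}
\end{equation}
Thus each operator has one condition of each parity. It is either a
\emph{Robin condition} $\nu_\eta u=\vartheta\gamma_\eta u$, with
$\vartheta\in C^\infty(\Sigma)$ possibly zero, or the \emph{Dirichlet
condition} $\gamma_\eta u=0$. With
$\fa[u,v]=\int_{\dR^n\setminus\Sigma}(\ba\nabla u\cdot\nabla\bar v+au\bar v)\,\rmd x$,
Green's identity reads
\begin{equation}\label{green}
  (\cA u,v)=\fa[u,v]-\sum_{\eta=\pm1}(\nu_\eta u,\gamma_\eta v),
  \qquad u\in\cH^2,\ v\in\cH^1 .
\end{equation}

We use two classical facts; cf.\ \cite{LM68}. First, the trace maps
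$\gamma^\pm\colon H^1(\Omega_\pm)\to H^{1/2}(\Sigma)$ and
$(\gamma^\pm,\nu^\pm)\colon H^2(\Omega_\pm)\to H^{3/2}(\Sigma)\times H^{1/2}(\Sigma)$
are bounded and onto. Second, by $H^2$-regularity, $A_0$ and $A_\nu$ are
the self-adjoint operators associated with $\fa$ on $H^1(\dR^n)$ and on
$\cH^1$, respectively. The next lemma is known \cite{BLL13,BGLL15} and
belongs to the setting of the problem; we prove it for completeness.

\begin{lem}\label{lem:sa}
Both $A_{\delta,\alpha}$ and $A_{\delta',\beta}$ are lower semibounded
self-adjoint operators.
\end{lem}

\begin{proof}
Let $(A,\cV,\eta,\vartheta)$ be $(A_0,H^1(\dR^n),1,\alpha/2)$ in the first
case and $(A_\nu,\cH^1,-1,2/\beta)$ in the second. Since
$\|\gamma_\eta u\|^2\le C\|u\|\,\|u\|_{\cH^1}$, the form
$\fa[u,v]-(\vartheta\gamma_\eta u,\gamma_\eta v)$ on $\cV$ is closed and
lower semibounded. By \eqref{green}, its self-adjoint operator $B$ extends
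the operator in question. Conversely, let $u\in\dom B$. Choose $z\in\cH^2$
with $\nu_\eta z=\vartheta\gamma_\eta u$ and
$\nu_{-\eta}z=\gamma^\pm z=0$. Then $z\in\cV$, and \eqref{green} gives
$\fa[u-z,v]=(Bu-\cA z,v)$ for all $v\in\cV$. Hence $u-z\in\dom A$, so $u$
lies in $\cH^2$ and satisfies the required line of \eqref{table}.
\end{proof}

As in \cite{BGLL15}, we assume from now on that a constant has been added
to $a$ so that each of the four operators $A$ has a positive lower bound.
By the closed graph theorem,
\begin{equation}\label{apriori}
  \|u\|_{\cH^2}\le C\|Au\|,\qquad u\in\dom A .
\end{equation}
In particular, $\gamma_\eta A^{-1}$ and $\nu_\eta A^{-1}$ are bounded from
$L_2(\dR^n)$ to $L_2(\Sigma)$.

\begin{lem}\label{lem:factor}
The resolvent differences factorize as
\begin{align}
  G_{\delta,\alpha}
   &=(\gamma_\ev A_0^{-1})^*\,\tfrac\alpha2\,(\gamma_\ev A_{\delta,\alpha}^{-1}),
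   \label{f1}\\
  G_{\delta',\beta}
   &=-(\nu_\od A_0^{-1})^*\,(\gamma_\od A_{\delta',\beta}^{-1}),\label{f2}\\
  G_{\delta',\beta,\nu}
   &=(\gamma_\od A_\nu^{-1})^*\,\tfrac2\beta\,(\gamma_\od A_{\delta',\beta}^{-1}).
   \label{f3}
\end{align}
\end{lem}

\begin{proof}
Write the difference as $B^{-1}-A^{-1}$, and let $u=B^{-1}f$, $v=A^{-1}g$.
By \eqref{green},
\[
  \bigl((B^{-1}-A^{-1})f,g\bigr)=(u,\cA v)-(\cA u,v)
  =\sum_{\eta=\pm1}\bigl[(\nu_\eta u,\gamma_\eta v)-(\gamma_\eta u,\nu_\eta v)\bigr].
\]
In each case three of the four terms vanish by \eqref{table}. The
remaining one is $(\frac\alpha2\gamma_\ev u,\gamma_\ev v)$,
$-(\gamma_\od u,\nu_\od v)$ or $(\frac2\beta\gamma_\od u,\gamma_\od v)$,
respectively.
\end{proof}

\section{A model operator near the hypersurface}\label{sec:model}

We need Weyl's law in the following form. It goes back to Levitan and
Avakumovi\'c and is contained in H\"ormander \cite{H68}.

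\begin{thm}\label{th:weyl}
Let $L$ be a positive self-adjoint elliptic differential operator of
second order, with smooth coefficients and principal symbol $\ell$, on a
closed manifold of dimension $d$. The number $N(\mu)$ of its eigenvalues
not exceeding $\mu^2$ satisfies
\[
  N(\mu)=(2\pi)^{-d}\vol\{\ell\le1\}\,\mu^d+\rmO(\mu^{d-1}),\qquad\mu\to\infty,
\]
where $\vol$ is the canonical volume on the cotangent bundle.
\end{thm}

Tangent and cotangent vectors of $\Sigma$ are identified by the Euclidean
metric. For $x'\in\Sigma$ and $\xi'$ tangent to $\Sigma$ at $x'$, put
\begin{equation}\label{kappa}
  \ann(x')=\ba\bn\cdot\bn,\qquad
  \kappa_0(x',\xi')=\bigl(\ann\,\ba\xi'\cdot\xi'-(\ba\bn\cdot\xi')^2\bigr)^{1/2}.
\end{equation}
These are the quantities so denoted in \cite{BGLL15}, computed in
coordinates that are orthonormal at $x'$. By the Cauchy--Schwarz
inequality, $\kappa_0^2$ is a positive definite quadratic form in $\xi'$;
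we extend it to complex vectors as a Hermitian form. Completing the square
in $\xi_n$ gives
\begin{equation}\label{square}
  \ann\,\ba\xi\cdot\xi=(\ba\bn\cdot\xi)^2+\kappa_0(x',\xi')^2,
  \qquad \xi=\xi'+\xi_n\bn\in\dR^n .
\end{equation}

Fix a positive function $r\in C^\infty(\Sigma)$, to be chosen later. Let
$L$ be the self-adjoint operator in $L_2(\Sigma)$ associated with the form
\[
  \int_\Sigma\bigl(r^2\kappa_0(x',\nabla_\Sigma\varphi)^2+|\varphi|^2\bigr)\,\rmd\sigma,
  \qquad\varphi\in H^1(\Sigma).
\]
It is an elliptic differential operator with principal symbol
$r^2\kappa_0^2$. Let $(e_j)$ be an orthonormal basis with
$Le_j=\mu_j^2e_j$ and $1\le\mu_1\le\mu_2\le\dots$. We write
$\varphi_j=(\varphi,e_j)$ and denote by $P_k$ the orthogonal projection
onto the span of $e_1,\dots,e_k$, with $P_0=0$. By ellipticity,
\begin{equation}\label{norms}
  \|\varphi\|_{H^l(\Sigma)}^2\asymp\sum_j\mu_j^{2l}|\varphi_j|^2,
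  \qquad l=0,1,2 .
\end{equation}
In polar coordinates, the coefficient in Theorem~\ref{th:weyl} is
\begin{equation}\label{cr}
  c(r)=\frac1{(n-1)(2\pi)^{n-1}}\int_\Sigma\int_{|\xi'|=1}
  (r\kappa_0)^{-(n-1)}\,\rmd\omega(\xi')\,\rmd\sigma(x'),
\end{equation}
where $\omega$ is the surface measure on the unit sphere. Since
$N(\mu_k-1)<k\le N(\mu_k)$, we have
$k=c(r)\mu_k^{n-1}(1+\rmO(\mu_k^{-1}))$, that is,
\begin{equation}\label{muk}
  \mu_k=\bigl(k/c(r)\bigr)^{\frac1{n-1}}+\rmO(1),\qquad k\to\infty .
\end{equation}

Next we compare $\cA$ near $\Sigma$ with the model operator
\[
  D=-\partial_t^2+L .
\]
The vector field $r\ba\bn$ on $\Sigma$ has normal component $r\ann>0$.
Hence, for small $t_0>0$, the map $\Phi(t,x')=x'+t\,(r\ba\bn)(x')$ is a
diffeomorphism from $[-t_0,t_0]\times\Sigma$ onto a neighbourhood $\cU$ of
$\Sigma$, and it takes $\{\pm t>0\}$ into $\Omega_\pm$. For a function $u$
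on $\dR^n$ put
\[
  u^\pm(t,x')=u\bigl(\Phi(\pm t,x')\bigr),\qquad
  (t,x')\in Z=(0,t_0)\times\Sigma .
\]
On the two halves of $\cU$ we have $\rmd x=J_\pm\,\rmd t\,\rmd\sigma$ with
smooth positive $J_\pm$. At $t=0$, for $u\in\cH^2$,
\begin{equation}\label{t0}
  J_\pm=r\ann,\qquad u^\pm=\gamma^\pm u,\qquad\partial_tu^\pm=-r\nu^\pm u .
\end{equation}
By a \emph{remainder} we mean an operator $tQ_2+Q_1$, where $Q_l$ is a
differential operator of order at most $l$ with coefficients smooth on
$\overline Z$.

\begin{lem}\label{lem:model}
Let $m\in C^\infty(\Sigma)$ be a complex function with
\begin{equation}\label{rm}
  r^3\ann|m|^2=1,
\end{equation}
and let $M\in C^\infty(\overline Z)$ be nowhere zero with $M(0,\cdot)=m$.
Put $T_\pm f=\frac m{|m|}J_\pm^{1/2}f^\pm$. Then
\begin{equation}\label{iso}
  \|T_+f\|^2+\|T_-f\|^2=\|f\|_{L_2(\cU)}^2,
\end{equation}
and there are remainders $E_\pm$ such that
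\begin{equation}\label{model}
  T_\pm\cA u=(D+E_\pm)(Mu^\pm),\qquad u\in\cH^2 .
\end{equation}
\end{lem}

\begin{proof}
Formula \eqref{iso} is a change of variables. Formula \eqref{model}
defines differential operators $E_\pm$ of order at most two on
$\overline Z$. At $t=0$ the covector $\xi=\xi'+\xi_n\bn$ pulls back to
$(\zeta,\xi')$ with $\zeta=\pm r\ba\bn\cdot\xi$. By \eqref{t0}, \eqref{rm}
and \eqref{square}, the principal symbol of $D+E_\pm$ there is
\[
  \frac{(r\ann)^{1/2}}{|m|}\,\ba\xi\cdot\xi=r^2\ann\,\ba\xi\cdot\xi
  =\zeta^2+r^2\kappa_0^2,
\]
which is that of $D$. So freezing the coefficients of $E_\pm$ at $t=0$
gives an operator $Q_1$ of order at most one, and $Q_2=t^{-1}(E_\pm-Q_1)$
has smooth coefficients.
\end{proof}

\section{Two-sided trace estimates}\label{sec:trace}

The following proposition is the core of the proof. It bounds the high
modes of a trace and extends the low modes, with the same leading constant.

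\begin{prop}\label{prop:trace}
Let $A$ be one of the operators in \eqref{table}, let $\eta=\pm1$, and let
$r$ and $m$ satisfy \eqref{rm}. According to the type of the condition of
parity $\eta$ for $A$, put
\begin{alignat*}{3}
  \tau&=\sqrt2\,m\gamma_\eta, &\qquad p&=\tfrac32 &\qquad&\text{(Robin case)},\\
  \tau&=-\sqrt2\,rm\nu_\eta, & p&=\tfrac12 &&\text{(Dirichlet case)}.
\end{alignat*}
There is a constant $C$ such that, for every $k\ge1$:
\begin{itemize}
\item[\rm(i)] each $u\in\dom A$ satisfies
\[
  \|(I-P_{k-1})\tau u\|\le\mu_k^{-p}\bigl(1+C\mu_k^{-1}\bigr)\|Au\|;
\]
\item[\rm(ii)] there is a linear map $R_k\colon\ran P_k\to\dom A$ with
\[
  \tau R_k\varphi=\varphi,\qquad
  \|AR_k\varphi\|\le\mu_k^{p}\bigl(1+C\mu_k^{-1}\bigr)\|\varphi\|.
\]
\end{itemize}
\end{prop}

\begin{proof}
Let $\vartheta$ be the coefficient in the Robin condition, and let
$\vartheta=0$ in the Dirichlet case. We apply Lemma~\ref{lem:model} with
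$M=me^{tr\vartheta}$. For $u\in\cH^2$ put $v=M(u^++\eta u^-)$. By
\eqref{t0}, with a prime for $\partial_t$,
\[
  v(0)=\sqrt2\,m\gamma_\eta u,\qquad
  v'(0)=\sqrt2\,rm(\vartheta\gamma_\eta u-\nu_\eta u).
\]
So the condition of parity $\eta$ and the trace $\tau$ take the form
\begin{equation}\label{bc}
\begin{aligned}
  v'(0)&=0, &\qquad \tau u&=v(0) &\qquad&\text{(Robin case)},\\
  v(0)&=0, & \tau u&=v'(0) &&\text{(Dirichlet case)}.
\end{aligned}
\end{equation}
Fix a smooth function $\chi(t)$ with $0\le\chi\le1$, equal to $1$ near $0$
and to $0$ near $t_0$. The commutator $[D,\chi]$ has order one. The
constants below do not depend on $k$, $u$ or $\varphi$.

(i) Let $u\in\dom A$ and $F=\chi(T_+Au+\eta T_-Au)$. By \eqref{model},
\[
  D(\chi v)=F+tV+W,
\]
where $V$ and $W$ arise by applying fixed differential operators of orders
at most two and one, respectively, to $u^+$ and $u^-$. Hence \eqref{iso}
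and \eqref{apriori} give
\begin{equation}\label{FVW}
  \|F\|\le\sqrt2\,\|Au\|,\qquad\|V\|+\|W\|_{H^1(Z)}\le C\|Au\| .
\end{equation}
The coefficients with respect to $e_j$ are functions of $t$ and satisfy
\[
  -(\chi v_j)''+\mu_j^2\chi v_j=F_j+tV_j+W_j .
\]
Multiply by $e^{-\mu_jt}$ and integrate by parts twice. Together with
\eqref{bc} this yields
\[
  \mu_j^{p-\frac12}(\tau u)_j=v_j'(0)+\mu_jv_j(0)
  =\int_0^{t_0}e^{-\mu_jt}\,(F_j+tV_j+W_j)\,\rmd t .
\]
The norms of $e^{-\mu t}$ and $te^{-\mu t}$ in $L_2(0,\infty)$ are
$(2\mu)^{-1/2}$ and $\frac12\mu^{-3/2}$. For $j\ge k$ the Cauchy--Schwarz
inequality therefore gives
\[
  \mu_k^p|(\tau u)_j|\le\mu_j^p|(\tau u)_j|
  \le\frac{\|F_j\|}{\sqrt2}+\frac{\|V_j\|+\mu_j\|W_j\|}{\mu_k}.
\]
Take the $\ell_2$-norm over $j\ge k$. Since
$\sum_j\mu_j^2\|W_j\|^2\le C\|W\|_{H^1(Z)}^2$ by \eqref{norms}, the claim
follows from \eqref{FVW}.

(ii) Write $\mu=\mu_k$ and put
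\[
  h(t)=(1+\mu t)e^{-\mu t}\quad\text{(Robin case)},\qquad
  h(t)=te^{-\mu t}\quad\text{(Dirichlet case)} .
\]
Then $(h(0),h'(0))$ is $(1,0)$ or $(0,1)$, respectively. In both cases
\begin{equation}\label{h}
  -h''+\mu^2h=2\mu^{p+\frac12}e^{-\mu t},\qquad
  \|t^lh^{(i)}\|_{L_2(0,\infty)}=C_{il}\,\mu^{p-2+i-l},
\end{equation}
the second formula by scaling. For $\varphi\in\ran P_k$ define
$u=R_k\varphi\in\cH^2$ by
\[
  u^+=\eta u^-=\tfrac12M^{-1}\chi h\varphi,\qquad u=0\text{ outside }\cU .
\]
Then $v=\chi h\varphi$, so by \eqref{bc} the condition of parity $\eta$
holds and $\tau u=\varphi$. The other condition holds because
$\gamma_{-\eta}u=\nu_{-\eta}u=0$ by \eqref{t0}. Thus $u\in\dom A$, and
Lemma~\ref{lem:model} shows that
\begin{equation}\label{Au}
  \|Au\|^2=\tfrac14\sum_\pm\bigl\|\chi D(h\varphi)+\wt E_\pm(h\varphi)\bigr\|^2
\end{equation}
with the remainders $\wt E_\pm=[D,\chi]+E_\pm\chi$. By \eqref{norms} we
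have $\|\varphi\|_{H^j(\Sigma)}\le C\mu^j\|\varphi\|$ for $j\le2$. Hence,
by \eqref{h},
\[
  \|\wt E_\pm(h\varphi)\|
  \le C\sum_{l=0}^1\ \sum_{i+j\le l+1}\|t^lh^{(i)}\|\,\|\varphi\|_{H^j(\Sigma)}
  \le C\mu^{p-1}\|\varphi\| .
\]
For the main term, note that $h(0)h'(0)=0$, so that in $L_2(0,\infty)$
\[
  \|-h''+\mu_j^2h\|^2=\|h''\|^2+2\mu_j^2\|h'\|^2+\mu_j^4\|h\|^2 .
\]
This increases with $\mu_j$, and by \eqref{h} it equals $2\mu^{2p}$ for
$\mu_j=\mu$. Expanding $\varphi$ in $e_1,\dots,e_k$ we get
$\|\chi D(h\varphi)\|\le\sqrt2\,\mu^p\|\varphi\|$. Now \eqref{Au} gives
$\|Au\|\le(\mu^p+C\mu^{p-1})\|\varphi\|$.
\end{proof}

Recall that $s_k(G)$ is the distance from $G$ to the operators of rank
less than $k$. Consequently $s_k(SGT)\le\|S\|\,s_k(G)\|T\|$, and Ky Fan's
inequality $s_{k+l}(G+H)\le s_k(G)+s_l(H)$ holds; see
\cite[Chapter~II]{GK69}.

\begin{cor}\label{cor:product}
Let $(A,\tau,p)$ and $(\wt A,\wt\tau,\wt p)$ be as in
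Proposition~\ref{prop:trace}, with the same $r$ and possibly different
functions $m$ and $\wt m$. Let $q=p+\wt p$. Then
$G=(\tau A^{-1})^*(\wt\tau\wt A^{-1})$ is compact, and
\begin{equation}\label{compare}
  \bigl(1+C\mu_k^{-1}\bigr)^{-2}\le\mu_k^q\,s_k(G)
  \le\bigl(1+C\mu_k^{-1}\bigr)^2,\qquad k\ge1 .
\end{equation}
In particular,
\begin{equation}\label{asymp}
  s_k(G)=c(r)^{\frac q{n-1}}k^{-\frac q{n-1}}
  +\rmO\bigl(k^{-\frac{q+1}{n-1}}\bigr),\qquad k\to\infty .
\end{equation}
\end{cor}

\begin{proof}
Put $X=\tau A^{-1}$ and $\wt X=\wt\tau\wt A^{-1}$. The operator
$X^*P_{k-1}\wt X$ has rank less than $k$, and by
Proposition~\ref{prop:trace}\,(i)
\[
  \|G-X^*P_{k-1}\wt X\|\le\|(I-P_{k-1})X\|\,\|(I-P_{k-1})\wt X\|
  \le\mu_k^{-q}\bigl(1+C\mu_k^{-1}\bigr)^2 .
\]
This proves compactness and the upper bound. By
Proposition~\ref{prop:trace}\,(ii), the operators $S=AR_kP_k$ and
$\wt S=\wt A\wt R_kP_k$ satisfy $XS=\wt X\wt S=P_k$. Hence
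$S^*G\wt S=P_k$, and
\[
  1=s_k(P_k)\le\|S\|\,s_k(G)\,\|\wt S\|
  \le\mu_k^q\bigl(1+C\mu_k^{-1}\bigr)^2s_k(G).
\]
Finally, \eqref{asymp} follows from \eqref{compare} and \eqref{muk}.
\end{proof}

\begin{cor}\label{cor:weight}
Suppose that the conditions of parity $\eta$ for $A$ and $\wt A$ are both
Robin conditions. Let $w\in C^\infty(\Sigma)$ be complex-valued and
nowhere zero. Then $(\gamma_\eta A^{-1})^*\,w\,(\gamma_\eta\wt A^{-1})$ is
compact and satisfies \eqref{asymp} with $q=3$ and $r=(\ann|w|/2)^{-1/3}$.
\end{cor}

\begin{proof}
The functions $m=(|w|/2)^{1/2}$ and $\wt m=mw/|w|$ satisfy \eqref{rm}, and
$2\overline m\wt m=w$. So Corollary~\ref{cor:product} applies.
\end{proof}

\section{Asymptotics of the singular values}\label{sec:main}

It remains to choose $r$ for each factorization in
Lemma~\ref{lem:factor}. The three theorems below are the main results of
\cite[Section~5]{BGLL15}. The hypotheses of Section~\ref{sec:ops} are in
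force, and $\ann$ and $\kappa_0$ are given by \eqref{kappa}. For a
function $f(x',\xi')\ge0$ we abbreviate
\[
  C_q[f]=\biggl(\frac1{(n-1)(2\pi)^{n-1}}\int_\Sigma\int_{|\xi'|=1}
  f^{\frac{n-1}q}\,\rmd\omega(\xi')\,\rmd\sigma(x')\biggr)^{\frac q{n-1}} .
\]
By \eqref{cr}, the leading coefficient in \eqref{asymp} is
$C_q[(r\kappa_0)^{-q}]$.

\begin{thm}\label{th:delta}
Let $\alpha\in C^\infty(\Sigma)$ be real, and put
$C_{\delta,\alpha}=C_3\bigl[\ann|\alpha|/(4\kappa_0^3)\bigr]$. The operator
$G_{\delta,\alpha}=A_{\delta,\alpha}^{-1}-A_0^{-1}$ is compact.
\begin{itemize}
\item[\rm(i)] For every such $\alpha$,
\[
  s_k(G_{\delta,\alpha})=C_{\delta,\alpha}k^{-\frac3{n-1}}
  +\rmo\bigl(k^{-\frac3{n-1}}\bigr),\qquad k\to\infty .
\]
\item[\rm(ii)] If $\alpha$ has no zeros, the remainder is
$\rmO\bigl(k^{-\frac4{n-1}}\bigr)$.
\end{itemize}
\end{thm}

\begin{proof}
Assertion (ii) is Corollary~\ref{cor:weight} applied to \eqref{f1}, with
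$w=\alpha/2$ and $r^{-3}=\ann|\alpha|/4$.

For (i), let $\varepsilon>0$ and $\rho=3/(n-1)$, and put
\[
  H=\tfrac12(\gamma_\ev A_0^{-1})^*(\gamma_\ev A_{\delta,\alpha}^{-1}),\qquad
  G_\varepsilon=G_{\delta,\alpha}+i\varepsilon H .
\]
Corollary~\ref{cor:weight} applies to $H$ with $w=1/2$ and, by \eqref{f1},
to $G_\varepsilon$ with $w=(\alpha+i\varepsilon)/2$. Thus
$G_{\delta,\alpha}$ is compact, $s_k(H)\le Ck^{-\rho}$, and
\[
  k^\rho s_k(G_\varepsilon)\to
  c_\varepsilon=C_3\bigl[\ann|\alpha+i\varepsilon|/(4\kappa_0^3)\bigr],
  \qquad k\to\infty .
\]
Fix $0<\theta<1$ and let $l=\lfloor\theta k\rfloor$. For large $k$, Ky
Fan's inequality gives
\[
  s_{k+l}(G_\varepsilon)-\varepsilon s_l(H)\le s_k(G_{\delta,\alpha})
  \le s_{k-l}(G_\varepsilon)+\varepsilon s_l(H).
\]
So the lower and upper limits of $k^\rho s_k(G_{\delta,\alpha})$ lie between
\[
  c_\varepsilon(1+\theta)^{-\rho}-C\varepsilon\theta^{-\rho}
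  \qquad\text{and}\qquad
  c_\varepsilon(1-\theta)^{-\rho}+C\varepsilon\theta^{-\rho}.
\]
Let $\varepsilon\to0$, so that $c_\varepsilon\to C_{\delta,\alpha}$, and
then let $\theta\to0$.
\end{proof}

\begin{thm}\label{th:deltaprime}
Let $\beta\in C^\infty(\Sigma)$ be real and nowhere zero, and put
$C_{\delta'}=C_2\bigl[\ann/(2\kappa_0^2)\bigr]$. The operator
$G_{\delta',\beta}=A_{\delta',\beta}^{-1}-A_0^{-1}$ is compact, and
\[
  s_k(G_{\delta',\beta})=C_{\delta'}k^{-\frac2{n-1}}
  +\rmO\bigl(k^{-\frac3{n-1}}\bigr),\qquad k\to\infty .
\]
\end{thm}

\begin{proof}
Take $r=(2/\ann)^{1/2}$ and $m=\wt m=(2r)^{-1/2}$, so that \eqref{rm}
holds. The odd condition is of Dirichlet type for $A_0$ and of Robin type
for $A_{\delta',\beta}$. The corresponding traces are
$\tau=-r^{1/2}\nu_\od$ and $\wt\tau=r^{-1/2}\gamma_\od$. By \eqref{f2},
$G_{\delta',\beta}=(\tau A_0^{-1})^*(\wt\tau A_{\delta',\beta}^{-1})$, and
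Corollary~\ref{cor:product} applies with $q=2$.
\end{proof}

\begin{thm}\label{th:neumann}
Let $\beta\in C^\infty(\Sigma)$ be real and nowhere zero, and put
$C_{\delta',\beta,\nu}=C_3\bigl[\ann/(|\beta|\kappa_0^3)\bigr]$. The
operator $G_{\delta',\beta,\nu}=A_{\delta',\beta}^{-1}-A_\nu^{-1}$ is
compact, and
\[
  s_k(G_{\delta',\beta,\nu})=C_{\delta',\beta,\nu}k^{-\frac3{n-1}}
  +\rmO\bigl(k^{-\frac4{n-1}}\bigr),\qquad k\to\infty .
\]
\end{thm}

\begin{proof}
Apply Corollary~\ref{cor:weight} to \eqref{f3}, with $w=2/\beta$ and
$r^{-3}=\ann/|\beta|$.
\end{proof}

\begin{ex}
For $\cA=-\Delta+a$ we have $\ann=1$ and $\kappa_0=|\xi'|$. Let $b$ be the
volume of the unit ball in $\dR^{n-1}$ divided by $(2\pi)^{n-1}$. Then
\begin{gather*}
  C_{\delta,\alpha}
   =\frac14\Bigl(b\int_\Sigma|\alpha|^{\frac{n-1}3}\rmd\sigma\Bigr)^{\frac3{n-1}},
  \qquad
  C_{\delta'}=\frac12\bigl(b\,\sigma(\Sigma)\bigr)^{\frac2{n-1}},\\
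  C_{\delta',\beta,\nu}
   =\Bigl(b\int_\Sigma|\beta|^{-\frac{n-1}3}\rmd\sigma\Bigr)^{\frac3{n-1}},
\end{gather*}
in agreement with \cite{BGLL15}.
\end{ex}

\begin{remark}\label{rem:weyl}
The comparison \eqref{compare} was proved without Theorem~\ref{th:weyl}.
It shows that Theorem~\ref{th:deltaprime} is equivalent to the Weyl law
\eqref{muk} for the operator $L$ with principal symbol $2\kappa_0^2/\ann$.
Every Riemannian metric $g$ on $\Sigma$ occurs in this way: choose $\ba$
so that $\ba\bn=\bn$ and $2\,\ba\xi'\cdot\xi'=|\xi'|_g^2$ on $\Sigma$.
Hence any proof of Theorem~\ref{th:deltaprime} also yields the sharp Weyl
law on $(\Sigma,g)$.
\end{remark}

\begin{remark}
The same proofs apply to $(B-\lambda)^{-1}-(A-\lambda)^{-1}$, for each of
the three pairs $A,B$ and every complex $\lambda$ in both resolvent sets.
Lemma~\ref{lem:factor} then holds with $(A-\bar\lambda)^{-1}$ in the left
factor and $(B-\lambda)^{-1}$ in the right one. In
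Sections~\ref{sec:model} and~\ref{sec:trace}, subtracting a complex
constant from $\cA$ changes only the remainders $E_\pm$, and positivity
entered only through invertibility and \eqref{apriori}.
\end{remark}

\end{document}
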